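# The Morse-index criterion for prescribed scalar curvature: a short proof on S³ and counterexamples in every higher dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Zhang (arXiv:1705.09627, Theorem 1.3) states that a Morse function on $S^n$, $n\ge3$, is a conformal scalar curvature if it satisfies a sign condition, an averaged pinching condition, a nondegeneracy condition and a Morse-index condition. We show that this is true exactly when $n=3$. For $n=3$ we give a short proof that needs no pinching, no curvature flow and no theory of isolated simple blow-up. For every $n\ge4$ we give an elementary counterexample. We also give a short proof of Zhang's theorem on symmetric functions in all dimensions.

## 1. Introduction

Integrals over $S^n$ are taken with respect to the round probability measure. Put
$$p=\frac{2n}{n-2},\qquad L=1-\frac{4}{n(n-2)}\Delta,\qquad \|u\|^2=\int uLu,\qquad H=H^1(S^n).$$
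A function $f$ is the scalar curvature of a conformal metric if and only if
$$Lu=fu^{p-1},\qquad u>0, \tag{1}$$
has a solution. For a Morse function $f$, let $m_i$ be the number of its critical points of index $n-i$ at which $f>0$ and $\Delta f<0$.

The main theorem of [Z, Theorem 1.3] asserts that (1) is solvable for every smooth Morse function satisfying:

1. $\int f>0$, and $f\ge0$ if $n=3$;
2. $\max|f|<2^{2/n}\int f$;
3. $\Delta f\ne0$ at every critical point;
4. the following system has no solution in nonnegative integers $k_i$:
$$m_0=1+k_0,\qquad m_i=k_{i-1}+k_i\quad(1\le i\le n),\qquad k_n=0. \tag{2}$$

In condition 4, [Z] says "no non-trivial solutions". The solution $k=0$ must be counted, since otherwise $1+\varepsilon x_{n+1}$ would contradict the Kazdan–Warner obstruction [KW]. Our counterexamples apply under either reading.

**The assertion cannot be proved in full, because it is false for every $n\ge4$.** We prove the remaining case under weaker hypotheses.

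**Theorem 1.** *Let $f\ge0$ be a smooth Morse function on $S^3$ with $\Delta f\neq0$ at its critical points. If (2) has no solution, then (1) has a solution.*

**Theorem 2.** *Let $n\ge4$ and $0<\sigma<1$. There is a smooth Morse function $f$ on $S^n$, with $\Delta f\ne0$ at its critical points, such that:*

- *$-\sigma\le f\le1$ and $\int f>1-\sigma$;*
- *its only critical points in $\{f\ge0\}$ are two maxima, at which $f=1$;*
- *equation (1) has no solution.*

In Theorem 2 we have $m_0=2$ and $m_i=0$ for $i>0$, so (2) would require $k_0=1$ and $k_0+k_1=0$. Thus conditions 1–4 hold for small $\sigma$. The example also disproves the index-counting criterion [Z, Corollary 1.4], since its index count is $2(-1)^n$.

### Previous results

For positive $f$ on $S^3$, Bahri and Coron [BC] proved the index-counting criterion using critical points at infinity. Chang, Gursky and Yang [CGY] obtained a priori estimates and a degree criterion. Theorem 1 for positive $f$ is due to Schoen and Zhang [SZ]; see also Li [Li]. These last two works use the analysis of isolated simple blow-up points.

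In higher dimensions, Chen and Xu [CX] and Malchiodi and Mayer [MM] treat positive functions with $\max f/\min f$ pinched. Theorem 2 does not contradict their results. The argument of [Z] builds on the flow analysis of [CX].

Nonexistence results for rotationally symmetric functions go back to [BE, B], but a rotationally symmetric function with two maxima is not Morse. The Morse nonexistence examples of [MM, Theorem 2] satisfy (2). I know of no earlier counterexample to Zhang's statement.

### What is new

The new contributions are Theorem 2 and the proof of Theorem 1, which also allows $f$ to vanish. The simplification comes from one linear estimate, Lemma 4: if $v>0$ and the trace-free Hessian of $v$, divided by $v$, is small in $L^2(S^3)$, then $v$ is affine up to a uniformly small *relative* error.

With Obata's identity, this shows at once that a blowing-up solution is a single bubble on the whole sphere. We need no classification of entire solutions, bubble decomposition, separation of blow-up points or interaction estimates. Apart from basic elliptic theory, the only outside inputs are Nečas's inequality and the classical Morse inequalities. Both are stated where used.

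Several ideas are borrowed. Counting subcritical solutions is the strategy of [SZ]. The divergence identity is Obata's [O], and to my recollection its use for integral estimates on $S^3$ goes back to [CGY]. Lemma 4 uses a Campanato-type iteration. Section 5 is a variant of the perturbation method described in [AM].

## 2. Proof of Theorem 2

Put $\kappa=(n-2)/2$ and $q=p-1$. Use the cylindrical coordinates
$$x=(\theta/\cosh t,\ \tanh t),\qquad (t,\theta)\in\mathbb R\times S^{n-1}.$$

**Proposition 3.** *Let $n\ge4$, and let $T$ be sufficiently large, depending only on $n$. Suppose that $f\in C^\infty(S^n)$ satisfies*
$$f=1-e^{2(T-|t|)}\ \ (|t|\ge T),\qquad -1\le f\le0\ \ (|t|\le T),\qquad t\,\partial_tf\ge0\ \ (|t|\ge1).$$
*Then (1) has no solution.*

*Proof.* Let $T\ge3$ and suppose that $u$ is a solution. In this proof, $c,C>0$ depend only on $n$. A constant multiple $w$ of $(\cosh t)^{-\kappa}u$ solves
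$$-w_{tt}-\Delta_\theta w+\kappa^2w=fw^q. \tag{3}$$
Let $W(t)$ be the mean of $w(t,\cdot)$. The hypotheses are invariant under $t\mapsto-t$, so we may assume that $a:=W(-T)\ge W(T)$.

On $[-T,T]$ we have $W''\ge\kappa^2W$. The maximum principle gives
$$W(t)\le a\,\frac{\cosh\kappa t}{\cosh\kappa T}\quad(|t|\le T),\qquad\text{and hence}\qquad W'(-T)\le0. \tag{4}$$

*Step 1: a lower bound on the cap $t\le -T$.* Put $y=e^{t+T}\theta$ and $V(y)=|y|^{-\kappa}w$. Then $V$ is smooth and positive on the closed unit ball, and $-\Delta V=(1-|y|^2)V^q$ there. We claim that
$$a\le C,\qquad P:=\int_{|y|<1}|y|^2V^p\,dy\ge ca^2. \tag{5}$$

Let $\overline V(r)$ be the spherical mean of $V$, and set
$$\phi(r)=-r^{n-1}\overline V'(r)=\frac1{|S^{n-1}|}\int_{|y|<r}(1-|y|^2)V^q\,dy.$$
On $[0,1]$, $\phi$ increases and $\overline V$ decreases. Moreover $\overline V(1)=a$ and $\phi(1)=\kappa a-W'(-T)\ge\kappa a$.

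For $r\le1/2$, Jensen's inequality and these monotonicities give
$$\phi(r)\ge cr^n\overline V(r)^q,\qquad \overline V(r)\ge\int_r^{2r}\phi(s)s^{1-n}ds\ge cr^{2-n}\phi(r).$$
Therefore $\overline V(r)\le Cr^{-\kappa}$ and $\phi(r)\le Cr^\kappa$. In particular $a\le\overline V(1/2)\le C$.

Take $\rho=c_0a^{1/\kappa}$, with $c_0=c_0(n)$ so small that $\rho\le1/2$ and $\phi(\rho)\le\kappa a/2$. Then $\phi(1)-\phi(\rho)\ge\kappa a/2$, and Hölder's inequality gives
$$ca^p\le\Big(\int_{\rho<|y|<1}V^q\,dy\Big)^p\le P^q\int_{\rho<|y|<1}|y|^{-2q}dy.$$

If $n\ge5$, then $2q<n$ and the last integral is bounded. Thus $P\ge ca^{p/q}\ge ca^2$, because $p/q<2$ and $a\le C$.

If $n=4$, then $p=4$, $q=3$, and the last integral is at most $C\rho^{-2}\le Ca^{-2}$. Thus $P^3\ge ca^6$. This proves (5).

*Step 2: the Pohozaev identity.* Define
$$h(t)=\int_{S^{n-1}}\Big(\kappa^2w^2+|\nabla_\theta w|^2-w_t^2-\frac2pfw^p\Big)d\theta,$$
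where $d\theta$ is surface measure. Then $h(-\infty)=0$, and (3) gives
$$h'(t)=-\frac2p\int_{S^{n-1}} f_t\,w^p\,d\theta.$$
On the cap, $f_t=-2|y|^2$ and $w^p\,dt\,d\theta=V^p\,dy$. On $[-T,-1]$ we have $f_t\le0$. Hence
$$h(-1)\ge h(-T)=\frac4pP\ge ca^2. \tag{6}$$

*Step 3: an upper bound in the middle.* By (3), $w$ is subharmonic on $|t|\le T$. The mean value inequality and (4) give $w\le Cae^{-\kappa T}$ on $|t|\le2$. Since $a\le C$ and $|f|\le1$, equation (3) gives the same bound for $|w_{tt}+\Delta_\theta w|$ there. The interior gradient estimate then gives it for $|\nabla w|$ at $t=-1$. Consequently
$$h(-1)\le Ca^2e^{-2\kappa T}.$$
For large $T$ this contradicts (6). ∎

**Construction of $f$.** Fix such a $T$. Choose a smooth even function $F$ with $F(t)=1-e^{2(T-|t|)}$ for $|t|\ge T$ and
$$F'(t)>0\ \ (t>0),\qquad F''(0)>0,\qquad F(0)>-\sigma.$$
To do so, extend $F'$ to $[0,T]$ so that it is linear near $0$, positive on $(0,T]$, and has small integral. Let $\chi$ be a cutoff supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. For small $\varepsilon>0$, put
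$$f_0(t,\theta)=F(t)+\varepsilon\chi(t)\theta_1.$$

Near each pole, $f_0=1-|y|^2$ in a stereographic chart. So $f_0$ is smooth on $S^n$ and the poles are nondegenerate maxima. For small $\varepsilon$, the function $f_0$ satisfies the hypotheses of Proposition 3 and $-\sigma\le f_0\le1$, and $\partial_tf_0$ vanishes only at $t=0$.

The only other critical points are therefore $(t,\theta)=(0,\pm e_1)$. They are nondegenerate, and at these points
$$f_0<0,\qquad \Delta f_0=F''(0)\mp(n-1)\varepsilon>0.$$

Finally, let $f(t,\theta)=f_0(t+b,\theta)$. Translation in $t$ is a conformal diffeomorphism of $S^n$. It preserves solvability of (1), critical values, Morse indices, and the sign of the Laplacian at critical points. As $b\to\infty$, $f\to1$ pointwise and boundedly, so $\int f>1-\sigma$ for large $b$. This proves Theorem 2. ∎

**Remark.** The last step shows that averaged pinching can be arranged by a conformal change of coordinates. The proof in [Z] has a gap in Proposition 5.1(i). There the energy of a contracting path $u_s$ is estimated by taking a limit for each fixed $s>1/2$, but the limit is not uniform as $s\downarrow1/2$. The path passes through $((u^p+1)/2)^{1/p}$ with $u$ concentrated, which is a two-bubble configuration.

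## 3. A linear estimate on S³

In Sections 3–6 we take $n=3$. Write $\nabla_\circ^2h=\nabla^2h-\frac13(\Delta h)g$ for the trace-free Hessian. It annihilates *affine* functions, meaning restrictions of affine functions on $\mathbb R^4$.

Given $x_0\in S^3$, let $d$ be the distance from $x_0$, let $B_r=\{d\le r\}$, and let $y$ be the stereographic coordinate centred at $x_0$. Thus $g=4(1+|y|^2)^{-2}dy^2$. Put
$$\omega=\frac{1-x\cdot x_0}{2}=\sin^2\frac d2=\frac{|y|^2}{1+|y|^2}.$$

For $r=\pi$, and for $0<r\le\pi/2$, we have
$$\inf_{\ell\text{ affine}}\ \sup_{B_r}|h-\ell|\le Cr^{1/2}\|\nabla^2_\circ h\|_{L^2(B_r)}. \tag{7}$$

For $r=\pi$, this follows from $H^2\subset C^0$, expansion in spherical harmonics, and Bochner's formula $\int|\nabla_\circ^2h|^2=\frac23\int\Delta h\,(\Delta h+3h)$.

For $r\le\pi/2$, put $\hat h=(1+|y|^2)h$. Its Euclidean trace-free Hessian is $Z=(1+|y|^2)\nabla_\circ^2h$, and affine functions correspond to the polynomials $\alpha+\beta\cdot y+\gamma|y|^2$. By scaling, it suffices to treat the Euclidean unit ball. There Nečas's inequality [N] states that $\|\psi-\overline\psi\|_{L^2}\le C\|\nabla\psi\|_{H^{-1}}$, where $\overline\psi$ is the mean of $\psi$. Since $\nabla\Delta\hat h=\frac32\operatorname{div}Z$, it gives $\|D^2(\hat h-\gamma|y|^2)\|_{L^2}\le C\|Z\|_{L^2}$ for some constant $\gamma$. The Poincaré and Sobolev inequalities now give (7).

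**Lemma 4.** *Let $v>0$ be smooth on $S^3$, with $m=\min v=v(x_0)$ and $M=\max v$. If $\|v^{-1}\nabla_\circ^2v\|_{L^2}\le\Lambda\le\Lambda_0$, then*
$$\left|\frac{v}{m+(M-m)\omega}-1\right|\le C(\Lambda_0)\,\Lambda^{1/2}\qquad\text{on }S^3.$$

*Proof.* We may assume that $\Lambda>0$. We use only the radii $r=2^{-j}\pi$, $j\ge0$. Put $h=v-m\ge0$ and
$$S_r=\max_{B_r}v,\qquad \gamma_r=\frac{S_r-m}{\sin^2(r/2)},\qquad \eta_r=\Lambda^{1/2}r^{1/4}.$$
We claim that
$$|h-\gamma_r\omega|\le C\eta_rS_r\qquad\text{on }B_r. \tag{8}$$

This is trivial if $\eta_r>1$. Otherwise, (7) gives $\ell=\alpha+\beta\cdot x+\gamma\omega$, with $\beta\perp x_0$, such that $|h-\ell|\le C\eta_r^2S_r$ on $B_r$. Evaluating at $x_0$ gives $|\alpha|\le C\eta_r^2S_r$. Averaging over $\{d=r\}$ gives $|\gamma|r^2\le CS_r$. At distance $\eta_rr/2$ from $x_0$ in the direction $-\beta$, we therefore have
$$0\le h\le C\eta_r^2S_r-|\beta|\sin(\eta_rr/2).$$
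Thus $|\beta|r\le C\eta_rS_r$, and so $|h-\gamma\omega|\le C\eta_rS_r$ on $B_r$. Since $h\ge0$, we may replace $\gamma$ by $\max(\gamma,0)$. Comparing maxima on $B_r$ then allows us to replace it by $\gamma_r$. This proves (8).

Let $\varepsilon=\sqrt{m/M}$. For $r\ge\varepsilon$, comparing maxima on $B_{r/2}$ in (8) gives
$$|\gamma_{r/2}-\gamma_r|\le C\eta_r(mr^{-2}+\gamma_r)\le C\eta_r(M+\gamma_r).$$
We have $\gamma_\pi=M-m$ and $\sum_r\eta_r\le C\Lambda^{1/2}$. For $r\ge\varepsilon$, iteration first gives $M+\gamma_r\le CM$. Summation then gives
$$|\gamma_r-(M-m)|\le C\Lambda^{1/2}M.$$

Given $x$, apply (8) with the smallest of our radii satisfying $r\ge\max(d(x),\varepsilon)$. Then $S_r\le m+CMr^2\le C(m+M\omega(x))$. Hence
$$|v-m-(M-m)\omega|\le C\Lambda^{1/2}(m+M\omega).$$
Since $m+M\omega\le2(m+(M-m)\omega)$, the lemma follows. ∎

## 4. Subcritical solutions are single bubbles

Let $f\geq0$ be a Morse function on $S^3$ with $\Delta f\ne0$ at its critical points. Its zeros are nondegenerate minima, so $\Delta f>0$ there. Consequently there are constants $c,C>0$ with
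$$-\Delta f\le Cf-c. \tag{9}$$
In particular $f>0$ on the finite set $\mathcal C=\{\nabla f=0,\ \Delta f<0\}$.

For $0<\tau\le1/2$, consider
$$Lu=fu^{5-\tau},\qquad u>0. \tag{10}$$
Constants below may depend on $f$, but not on $u$ or $\tau$.

**Lemma 5.** *If $u$ solves (10) and $v=u^{-2}$, then*
$$\int v^{-2}|\nabla_\circ^2v|^2+\int u^{4-\tau}\le C(\min u)^{3/4}\le C'. \tag{11}$$
*Moreover, the following Kazdan–Warner identity holds in $\mathbb R^4$:*
$$\int u^{6-\tau}\,\nabla f=\frac\tau2\int u^{6-\tau}f\,x. \tag{12}$$

*Proof.* Put $R=fu^{-\tau}$ and $Z=\nabla_\circ^2v$. Equation (10) reads
$$R=v^2+\tfrac23v\Delta v-|\nabla v|^2.$$
Differentiate this and use $\operatorname{div}Z=\frac23\nabla\Delta v+2\nabla v$. We get $\nabla R=v\operatorname{div}Z-2Z(\nabla v)$, which is Obata's identity
$$\operatorname{div}(v^{-2}Z)=u^6\nabla R. \tag{13}$$

Pairing (13) with $\nabla x_i$ gives $\int u^6\nabla R\cdot\nabla x_i=0$. Now $u^6\nabla R=u^{6-\tau}\nabla f-\frac{\tau}{6-\tau}f\nabla u^{6-\tau}$ and $\Delta x_i=-3x_i$, so integration by parts gives (12).

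Pairing (13) with $\nabla v$ gives
$$\int v^{-2}|Z|^2=2\int u^3\nabla u\cdot\nabla R=-\frac2{4-\tau}\int u^{4-\tau}\Delta f-2\tau\int fu^{2-\tau}|\nabla u|^2.$$
Put $\vartheta=(4-\tau)/(5-\tau)\in[\frac34,1)$. By (9), Hölder's inequality and (10),
$$\int v^{-2}|Z|^2+\int u^{4-\tau}\le C\int fu^{4-\tau}\le C\Big(\int fu^{5-\tau}\Big)^\vartheta=C\Big(\int u\Big)^\vartheta.$$
Since $(\int u)^{4-\tau}\le\int u^{4-\tau}$, it follows that $\int u\le C$. Finally, $Lu\ge0$ and the Green function of $L$ has a positive lower bound, so $\min u\ge c\int Lu=c\int u$. This proves (11). ∎

In stereographic coordinates, define the bubbles
$$U_{a,\lambda}=\left(\frac{\lambda(1+|y|^2)}{\lambda^2+|y-a|^2}\right)^{1/2},\qquad a\in\mathbb R^3,\quad\lambda>0.$$
They are the conformal images of the constant $1$, so $LU=U^5$ and $\int U^6=1$. Under the probability measure with density $U_{a,\lambda}^6$, the variable $Y=(y-a)/\lambda$ has Lebesgue density proportional to $(1+|Y|^2)^{-3}$. Its moments are
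$$\mathbb E\,Y_i=0,\qquad \mathbb E\,Y_iY_j=\delta_{ij}. \tag{14}$$

**Proposition 6.** *Suppose that (1) has no solution. Let $u_k$ solve (10) with $\tau=\tau_k\to0$. Along a subsequence there are points $x_k\to\xi\in\mathcal C$ and numbers $c_k,\varepsilon_k>0$ such that, in coordinates centred at $x_k$,*
$$u_k=(1+o(1))\,c_kU_{0,\varepsilon_k}\qquad\text{uniformly on }S^3, \tag{15}$$
*and*
$$|x_k-\xi|=o(\varepsilon_k),\qquad \frac{\varepsilon_k^2}{\tau_k}\to\lambda_\xi^2:=-\frac{f(\xi)}{8\Delta f(\xi)}. \tag{16}$$

*Proof.* Let $x_k$ be a minimum point of $v=u_k^{-2}$, and use the notation of Lemma 4.

Suppose that $\min u_k\ge c>0$ along a subsequence. By (11) and Lemma 4, $v\le C(m+\omega)$. Thus
$$\int(m+\omega)^{-3/2}\le C\int u_k^3\le C.$$
Since $\omega^{-3/2}$ is not integrable on $S^3$, $m$ is bounded away from zero. Then $u_k$ is bounded above and below, and elliptic estimates produce a solution of (1). This is a contradiction.

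Hence $\min u_k\to0$. By (11), Lemma 4 now applies with $\Lambda\to0$. It gives (15) with $\varepsilon_k=\sqrt{m/M}$. At a maximum of $u_k$ we have $1\le fu_k^{4-\tau_k}$, so $m\le C$ and $\varepsilon_k\to0$.

Pass to a subsequence along which $x_k\to\xi$ and the coordinate frames converge. Let $\nu_k$ be the probability measure with density proportional to $u_k^{6-\tau_k}$. In the variable $Y=y/\varepsilon_k$, its density is proportional to
$$(1+o(1))(1+\varepsilon_k^2|Y|^2)^{-\tau_k/2}(1+|Y|^2)^{-3+\tau_k/2}.$$
This tends to $(1+|Y|^2)^{-3}$. It is dominated by $C(1+|Y|^2)^{-11/4}$, which has finite second moment. Also
$$(x-x_k)/\varepsilon_k\to2Y\in T_\xi S^3,\qquad |x-x_k|\le2\varepsilon_k|Y|.$$

By (14) and dominated convergence,
$$\int\nabla f\,d\nu_k=\nabla f(x_k)+o(\varepsilon_k),\qquad \int fx\,d\nu_k=f(x_k)x_k+O(\varepsilon_k).$$
The component of (12) orthogonal to $x_k$ therefore gives $\nabla f(x_k)=o(\varepsilon_k)$. So $\xi$ is a critical point, and nondegeneracy gives $|x_k-\xi|=o(\varepsilon_k)$.

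For the component along $x_k$, use
$$x_k\cdot\nabla f(x)=-(x-x_k)\cdot\nabla f(x),\qquad x_k\cdot x=1-\tfrac12|x-x_k|^2.$$
The quotient $\nabla f(x)/\varepsilon_k$ tends to $2\nabla^2f(\xi)Y$ and is bounded by $C(1+|Y|)$. Dividing (12) by $\varepsilon_k^2$ thus gives
$$-4\Delta f(\xi)+o(1)=\frac{\tau_k}{2\varepsilon_k^2}\int f\,d\nu_k\ \ge0.$$
Since $\Delta f(\xi)\ne0$, we have $\xi\in\mathcal C$. Finally $\int f\,d\nu_k\to f(\xi)>0$, which proves (16). ∎

## 5. One subcritical solution for each point of 𝒞

The solutions of (10) are the nonzero critical points of
$$J_\tau(u)=\frac12\|u\|^2-\frac1{6-\tau}\int fu_+^{6-\tau},$$
which is a $C^5$ functional on $H$.

Fix $\xi\in\mathcal C$. In coordinates centred at $\xi$, write
$$f(y)=f(\xi)\big(1+y\cdot Ay+O(|y|^3)\big)$$
with $A$ symmetric. Then $\operatorname{tr}A=2\Delta f(\xi)/f(\xi)=-1/(4\lambda_\xi^2)$.

Let $\delta=\sqrt\tau$. The dilation $y\mapsto\delta y$ has conformal factor $\varrho=\delta(1+|y|^2)/(1+\tau|y|^2)$. Make the substitution
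$$w(y)=b\,\varrho(y)^{1/2}u(\delta y),\qquad b^{4-\tau}=f(\xi)\delta^{\tau/2}. \tag{17}$$
By conformal invariance of the norm, $b^2J_\tau(u)=I_\tau(w)$, where
$$I_\tau(w)=\frac12\|w\|^2-\frac1{6-\tau}\int K_\tau w_+^{6-\tau},\qquad K_\tau=\frac{f(\delta y)}{f(\xi)}\left(\frac{1+|y|^2}{1+\tau|y|^2}\right)^{\tau/2}.$$

Set $K_0=1$. The last factor of $K_\tau$ lies between $1$ and $\tau^{-\tau/2}$, so the functions $K_\tau$ are uniformly bounded. They also satisfy
$$|K_\tau-1|\le C\tau(1+|y|^2),\qquad \frac{K_\tau-1}\tau\to y\cdot Ay+\tfrac12\log(1+|y|^2)\quad\text{pointwise}. \tag{18}$$
Write $z=(a,\lambda)$, $z_*=(0,\lambda_\xi)$ and $U_*=U_{z_*}$.

**Lemma 7.** *There is a neighbourhood of $U_*$ in $H$ in which $I_\tau$ has exactly one critical point for every small $\tau>0$. This point is nondegenerate, has index $4-\operatorname{ind}_f(\xi)$, and tends to $U_*$ as $\tau\to0$.*

*Proof.* Let $z$ range over a compact neighbourhood of $z_*$, and put $e_\tau=\frac12-\frac1{6-\tau}$. We use three facts as $\tau\to0$.

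**(a)** $\tau^{-1}(I_\tau(U_z)-e_\tau)$ converges in $C^2$ to
$$\Gamma(z)=-\tfrac16\big(a\cdot Aa+\lambda^2\operatorname{tr}A+\tfrac12\log\lambda\big)+\text{const}.$$

**(b)** The map $z\mapsto I_\tau'(U_z)\in H^*$ is $O(\tau)$ in $C^2$.

**(c)** If $w_\tau\to U_z$ in $H$, then $D^jI_\tau(w_\tau)\to D^jI_0(U_z)$ in norm for $j=2,3,4$.

To prove (a) and (b), put $G_\tau=(K_\tau U_z^{-\tau}-1)/\tau$. Then
$$I_\tau(U_z)-e_\tau=-\frac{\tau}{6-\tau}\int G_\tau U_z^6,\qquad I_\tau'(U_z)h=-\tau\int G_\tau U_z^5h.$$
The functions $U_z^{\pm1}$ and their $z$-derivatives are bounded. By (18), $G_\tau$ converges pointwise, together with two $z$-derivatives, to
$$y\cdot Ay+\tfrac12\log\frac{\lambda^2+|y-a|^2}{\lambda}.$$
Both $G_\tau$ and these derivatives are dominated by $C(1+|y|^2)$, which lies in $L^{6/5}(S^3)\subset H^*$. This gives (b). Substituting $y=a+\lambda Y$ and using (14) gives (a).

For (c), dominated convergence gives $K_\tau(w_\tau)_+^{6-\tau-j}\to U_z^{6-j}$ in $L^{6/(6-j)}$. Now apply Hölder's inequality and $H\subset L^6$.

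The form $I_0''(U_*)$ is conformally equivalent to $\int(hLh-5h^2)$. The eigenvalues of $L$ are $1,5,35/3,\dots$, and the first two have multiplicities $1$ and $4$. So the kernel of $I_0''(U_*)$ is the tangent space of the four-dimensional family $\{U_z\}$. On its orthogonal complement $N$, the form is invertible and has index $1$. The map $(z,\eta)\mapsto U_z+\eta$, with $\eta\in N$, is a chart near $U_*$.

For $\zeta\in N$ with $\|\zeta\|\le1$, define $F_\tau(z,\zeta)=\tau^{-1}(I_\tau(U_z+\delta\zeta)-e_\tau)$. Taylor's formula gives
$$F_\tau=\frac{I_\tau(U_z)-e_\tau}{\tau}+\frac{I_\tau'(U_z)\zeta}{\delta}+\int_0^1(1-s)\,I_\tau''(U_z+s\delta\zeta)[\zeta,\zeta]\,ds.$$
By (a)–(c), $F_\tau$ converges uniformly, with two derivatives, to
$$F_0(z,\zeta)=\Gamma(z)+\tfrac12I_0''(U_z)[\zeta,\zeta].$$

The point $z_*$ is critical for $\Gamma$. The Hessian there is block diagonal, with $\partial_a^2\Gamma=-A/3$ and $\partial_\lambda^2\Gamma>0$. Thus $(z_*,0)$ is a nondegenerate critical point of $F_0$, of index $(3-\operatorname{ind}_f(\xi))+1$. By the contraction principle, for small $\tau$ the function $F_\tau$ has exactly one critical point in a fixed small ball about $(z_*,0)$. This point tends to $(z_*,0)$ and is nondegenerate with the same index.

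For uniqueness, let $U_z+\eta$ be any critical point of $I_\tau$ in a sufficiently small fixed neighbourhood of $U_*$. Then
$$0=I_\tau'(U_z)+\Big(\int_0^1I_\tau''(U_z+s\eta)\,ds\Big)\eta.$$
By (c), the form in parentheses is uniformly invertible on $N$. By (b), $\|\eta\|\le C\tau$. Hence $(z,\eta/\delta)$ lies in the ball above when $\tau$ is small. ∎

## 6. Proof of Theorem 1

Suppose that (1) has no solution. For small $\tau$, Lemma 7 gives a solution $u_{\tau,\xi}$ of (10) for each $\xi\in\mathcal C$. These solutions are distinct, because $u_{\tau,\xi}^6$ concentrates at $\xi$.

*There are no other solutions for small $\tau$.* Otherwise, apply Proposition 6 to a sequence $u_k$ of other solutions, and let $w_k$ be their transforms (17) at the limit point $\xi$. If $y_k$ is the coordinate of $x_k$, then
$$\frac{1-x\cdot x_k}{2}=\frac{|y-y_k|^2}{(1+|y|^2)(1+|y_k|^2)}.$$
So (15) and (16) give $w_k=(1+o(1))c_k'U_*$ uniformly, for some $c_k'>0$. Integrating the equation $Lw_k=K_{\tau_k}w_k^{5-\tau_k}$ and using $\int U_*=\int U_*^5$ shows that $c_k'\to1$. Thus $Lw_k\to LU_*$ in $L^2$, and $w_k\to U_*$ in $H$. This contradicts the uniqueness in Lemma 7.

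*Counting.* Fix a small $\tau$ and consider $\Phi(e)=\int fe_+^{6-\tau}$ on the unit sphere of $H$. It is bounded. It satisfies the Palais–Smale condition at positive levels, because $H\subset L^{6-\tau}$ is compact. Its critical points with $\Phi>0$ are the points $u/\|u\|$, where $u$ solves (10).

At such a point, the Hessian of $-\Phi$ is a positive multiple of $J_\tau''(u)$ restricted to $u^\perp$. Also $J_\tau''(u)[u,h]=-(4-\tau)\langle u,h\rangle$. So the critical point corresponding to $\xi$ is nondegenerate for $-\Phi$, with index $3-\operatorname{ind}_f(\xi)$. There are therefore exactly $m_i$ critical points of index $i$.

Since $f>0$ almost everywhere, $\{\Phi>0\}=\{\|e\|=1,\ e_+\ne0\}$. This set is contracted to the constant $1$ by
$$e\mapsto\frac{(1-s)e+s}{\|(1-s)e+s\|},\qquad0\le s\le1.$$

We use the classical Morse inequalities [P] in the following form. Let a $C^3$ function on a complete Hilbert manifold be bounded below. Suppose that at negative levels it satisfies the Palais–Smale condition and has finitely many critical points, all nondegenerate and of finite index. Then $\sum t^{\mathrm{index}}$, summed over these points, equals the Poincaré polynomial of its negative set plus $(1+t)$ times a polynomial with nonnegative integer coefficients.

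Applied to $-\Phi$, this gives
$$\sum_{i=0}^3m_it^i=1+(1+t)\sum_ik_it^i,\qquad k_i\ge0.$$
Comparing coefficients yields a solution of (2). This contradiction proves Theorem 1. ∎

## 7. The symmetric theorem

Zhang's second result [Z, Theorem 1.5], which extends [LZ], is true in every dimension. The following statement contains it. The method is the classical one of Escobar–Schoen [ES] and Lions [Lio], and I claim no novelty for it.

**Theorem 8.** *Let $n\ge3$, and let $G\subset O(n+1)$ be a group with fixed set $\Sigma\subset S^n$. Let $f$ be smooth and $G$-invariant, with $0<\max f<2^{2/(n-2)}\int f$. Suppose that one of the following holds:*

- *$\Sigma=\emptyset$;*
- *$\max_\Sigma f\le\int f$;*
- *$\Delta f(x_*)>0$ at some maximum point $x_*$ of $f|_\Sigma$.*

*Then (1) has a $G$-invariant solution.*

*Proof.* Let $S$ be the supremum of $\int f|u|^p$ over invariant $u$ with $\|u\|=1$. We show that it is attained. If $S=\int f$, the constant $1$ attains it. So assume that $S>\int f$.

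In the third case, test with the bubble of scale $\varepsilon$ centred at $x_*$. It is invariant, and the density $(1+|Y|^2)^{-n}$ has finite second moment. Taylor expansion therefore gives
$$S\ge f(x_*)+c\,\varepsilon^2\Delta f(x_*)+o(\varepsilon^2)>f(x_*)$$
for small $\varepsilon$, where $c=c(n)>0$. Thus in all three cases
$$S>S_*:=\max\Big\{\sup_\Sigma f,\ 2^{-2/(n-2)}\max f\Big\}>0.$$

Let $u_k\rightharpoonup u$ be a maximizing sequence. Lions's concentration-compactness lemma [Lio], with the sharp Sobolev inequality $\|u\|_{L^p}\le\|u\|$, states that along a subsequence
$$|u_k|^p\rightharpoonup|u|^p+\sum_j\nu_j\delta_{x_j},\qquad \|u\|^2+\sum_j\nu_j^{2/p}\le1.$$

By invariance, the atoms form finite orbits. Consider an orbit of $N$ atoms through a point $x$, each of mass $\nu$, and put $s=N\nu^{2/p}\le1$. Its contribution to $S$ is
$$N\nu f(x)=N^{-2/(n-2)}f(x)s^{p/2}\le S_*s,$$
since $N=1$ only if $x\in\Sigma$. Summing over orbits gives
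$$S\le S\|u\|^2+S_*(1-\|u\|^2).$$
Hence $\|u\|=1$, the convergence is strong, and $S$ is attained.

Replace the maximizer by its absolute value. Since $L^{-1}(fu^{p-1})$ is invariant, the Lagrange condition gives $S\,Lu=fu^{p-1}$. Weak $H^1$ solutions of this equation are bounded [T], so $u$ is positive and smooth by elliptic regularity and the strong maximum principle. A constant multiple of $u$ solves (1). ∎

## References

[AM] A. Ambrosetti, A. Malchiodi, *Perturbation Methods and Semilinear Elliptic Problems on $\mathbb R^n$*, Progr. Math. 240, Birkhäuser, 2006.

[BC] A. Bahri, J.-M. Coron, The scalar-curvature problem on the standard three-dimensional sphere, *J. Funct. Anal.* 95 (1991).

[B] G. Bianchi, Non-existence and symmetry of solutions to the scalar curvature equation, *Comm. Partial Differential Equations* 21 (1996).

[BE] G. Bianchi, H. Egnell, An ODE approach to the equation $\Delta u+Ku^{(n+2)/(n-2)}=0$ in $\mathbb R^n$, *Math. Z.* 210 (1992).

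[CGY] S.-Y. A. Chang, M. Gursky, P. Yang, The scalar curvature equation on 2- and 3-spheres, *Calc. Var.* 1 (1993).

[CX] X. Chen, X. Xu, The scalar curvature flow on $S^n$: perturbation theorem revisited, *Invent. Math.* 187 (2012).

[ES] J. Escobar, R. Schoen, Conformal metrics with prescribed scalar curvature, *Invent. Math.* 86 (1986).

[KW] J. Kazdan, F. Warner, Scalar curvature and conformal deformation of Riemannian structure, *J. Differential Geom.* 10 (1975).

[LZ] M. C. Leung, F. Zhou, Prescribed scalar curvature equation on $S^n$ in the presence of reflection or rotation symmetry, *Proc. Amer. Math. Soc.* 142 (2014).

[Li] Y. Y. Li, Prescribing scalar curvature on $S^n$ and related problems, I, *J. Differential Equations* 120 (1995).

[Lio] P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, I and II, *Rev. Mat. Iberoamericana* 1 (1985).

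[MM] A. Malchiodi, M. Mayer, Prescribing Morse scalar curvatures: pinching and Morse theory, arXiv:1909.03190.

[N] J. Nečas, Sur les normes équivalentes dans $W_p^{(k)}(\Omega)$ et sur la coercivité des formes formellement positives, in *Équations aux dérivées partielles*, Presses de l'Université de Montréal, 1966.

[O] M. Obata, The conjectures on conformal transformations of Riemannian manifolds, *J. Differential Geom.* 6 (1971).

[P] R. Palais, Morse theory on Hilbert manifolds, *Topology* 2 (1963).

[SZ] R. Schoen, D. Zhang, Prescribed scalar curvature on the $n$-sphere, *Calc. Var.* 4 (1996).

[T] N. Trudinger, Remarks concerning the conformal deformation of Riemannian structures on compact manifolds, *Ann. Scuola Norm. Sup. Pisa* 22 (1968).

[Z] H. Zhang, Scalar curvature flow on $S^n$ to a prescribed sign-changing function, arXiv:1705.09627.
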